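# A Short Proof of the 4/5 Guarantee for Probing in Multichannel Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A sender has several channels with independent random states. It may pay to probe any of them, and it then transmits in one channel, probed or not. Guha, Munagala and Sarkar showed that 4/5 of the optimal gain is attained by a policy that reserves at most one channel in advance for use without probing. Their proof, like the later one by Beyhaghi and Cai, first establishes a structure theorem for optimal policies.

A self-contained proof is given here that never examines an optimal policy. The gain of every policy is bounded by one expected maximum, and two elementary inequalities compare this bound with the gains of two explicit policies. The proof also says which channel to reserve, lowers the computation time for $n$ channels with $K$ states from $O(n^2K)$ to $O(nK+n\log n)$, and raises the guarantee under a transmission rate constraint from 2/3 to 4/5.

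## 1 Introduction

A wireless sender with many channels can learn the current quality of a channel by probing it. Probes cost energy and time, so the sender must decide which channels to probe, in what order, and when to stop. It may also transmit in a channel it has not probed, which is then called a *backup*. Without backups, a simple index rule is optimal [12]. With backups, finding an optimal policy is NP-hard [8].

Guha, Munagala and Sarkar [9] considered policies that either use no backup, or reserve one channel that is never probed and is the only possible backup. Their main result is that the best such policy can be computed in $O(n^2K)$ time and attains at least 4/5 of the optimal gain [9, Theorems 5.2 and 5.3]. The constant is best possible for this class [4]. We give a short proof of this result, for arbitrary state distributions and probing costs.

**Technical Hurdles and Contributions:** An adaptive policy may use different backups after different observations, so it is not clear which channel to reserve. The proof in [9] has three substantial parts. An induction on states, with rearrangements of decision trees, shows that some optimal policy has a unique backup. Further modifications of the tree remove the probes of that channel. Finally, an exchange argument identifies the best policy for each reserved channel.

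All three parts can be dropped. By a known accounting identity, probing costs can be replaced by a *cap* on each channel's reward, and the option of using a channel as a backup can be replaced by a *floor* under its reward. Our observation is that the maximum of these modified rewards depends on only one floor, the highest. We reserve the channel with that floor. The factor 4/5 then follows by considering whether the other channels reach the floor or not.

**Summary of Contributions:**

1. We prove the 4/5 guarantee together with its algorithmic part (Section 4). The proof uses no outside result, no induction and no exchange argument. It shows that two explicit policies suffice in place of $n+1$, and that the best of all $n+1$ can be found in $O(nK+n\log n)$ time.

2. We show that the same two inequalities give the factor 4/5 when the sender must transmit at a prescribed rate (Section 5). The factor obtained in [9] for multi-state channels is 2/3. The proof of the main theorem does not depend on this section.

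## 2 Related Literature

We begin with the proofs of the same theorem. The model is now usually called Pandora's box problem with nonobligatory inspection. Beyhaghi and Cai [2] extended the 4/5 bound to general distributions, as a corollary of their theorem that some optimal policy has a two-phase form. Beyhaghi and Kleinberg [4] proved it for two channels by classifying the optimal policies, and obtained $1-1/e$ for any number of channels. The arguments of [2] and [9] are the only proofs of the full bound that we know of, and they are the ones listed in the recent account [3]. Ours differs from both in needing no property of an optimal policy. Approximation schemes are also known [2, 8], but they use more complicated policies.

Our tools come from the theory of search. The cap and the index policy are due to Weitzman [12]. The accounting identity is due to Kleinberg, Waggoner and Weyl [10]. Beyhaghi and Kleinberg [4] extended it to unprobed selections, which is Lemma 4.4 below, and noted that Weitzman's policy is optimal once the reserved channel is fixed. A second index for use without probing appears in Chang and Liu [5] and in Doval [7], and our floor is a version of Doval's backup value. Theorem 4.1 is the reward form of a bound that Scully and Doval [11] proved for cost minimization. That bound is an instance of Whittle's integral bound [13]; see also [1]. We prove each of these facts where it is needed.

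Bounds of this kind have previously been used by comparing each channel separately with an outside option. This gives a ratio of 4/3 for cost minimization [11] and about 0.58 for reward maximization under matroid constraints [6]. We use instead the fact that only one channel is selected, so that only one floor matters. To our knowledge, this step and the resulting inequalities (1) and (2) are new. The closing average with weights $\alpha$ and $1-\alpha$ is taken from [9], where $\alpha$ is the probability that an optimal policy uses its backup.

## 3 System Model and Problem Definition

There are $n$ channels and $K$ states, with rewards $0\le r_0<\dots<r_{K-1}=R$. Let $X_i$ be the reward of the current state of channel $i$, and let $\mu_i=\mathbb E[X_i]$. The $X_i$ are independent and their distributions are known. Probing channel $i$ costs $c_i\ge0$ and reveals $X_i$.

**Definition 3.1.** *A **policy** probes channels one at a time, choosing each step from the outcomes seen so far, and then transmits in one channel. That channel is a **backup** if it has not been probed. The **gain** $G_\pi$ of a policy $\pi$ is the expected reward of the selected channel minus the expected total probing cost.*

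**Problem 1 (Saturated Sender).** *Find a policy of maximum gain. This gain is denoted $G_{\mathrm{Opt}}$.*

A randomized policy is a mixture of deterministic ones, so it suffices to prove upper bounds for deterministic policies. We write $z^+=\max(z,0)$ and take an empty maximum to be $-\infty$. Running times count arithmetic operations.

## 4 The Multi-State Saturated Sender Problem

### 4.1 The Roadmap and the Main Results

We attach two numbers to each channel.

**Definition 4.1.** *Choose a **cap** $s_i\le R$ and a **floor** $b_i\in[0,\mu_i]$ for channel $i$ such that*

$$\mathbb E[(X_i-s_i)^+]=c_i,\qquad \mathbb E[\max(Y_i,b_i)]=\mu_i,\qquad\text{where } Y_i=\min(X_i,s_i).$$

*Let $\ell$ be a channel with the highest floor, and put $b=b_\ell$. For $j=0,\dots,n$ let $M_j=\max_{i\ne j}Y_i$, so that $M_0$ is the maximum over all channels. Put $\mu_0=-\infty$.*

Both numbers exist by continuity. The function $\mathbb E[(X_i-s)^+]$ vanishes at $s=R$ and tends to infinity as $s\to-\infty$. The function $\mathbb E[\max(Y_i,t)]$ is at least $\mu_i$ at $t=\mu_i$, and it is at most $\mu_i$ at $t=0$ because $\max(Y_i,0)\le X_i$.

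The following bound is proved in Section 4.2.

**Theorem 4.1** (Floor Bound). $G_{\mathrm{Opt}}\le U$, *where* $U=\mathbb E[\max(b,M_0)]$.

We compare $U$ with the classes of policies introduced in [9].

**Definition 4.2.** *For $j\ge1$, the class $\mathcal P(j)$ consists of the policies that never probe $j$ and have no backup other than $j$. The class $\mathcal P(0)$ consists of the policies with no backup. Let $W_j$ be the largest gain in $\mathcal P(j)$.*

The next theorem is proved in Section 4.4, using the policies of Section 4.3.

**Theorem 4.2.** *For $j=0,\dots,n$ we have $W_j=\mathbb E[\max(\mu_j,M_j)]$. All these values, and policies attaining them, can be computed in $O(nK+n\log n)$ total time.*

Thus the best policy in $\bigcup_j\mathcal P(j)$, called BESTRESERVEBKUP in [9], can be found in this time. The main theorem bounds its gain.

**Theorem 4.3.** $\displaystyle\max_{0\le j\le n}W_j\ \ge\ \max(W_0,W_\ell)\ \ge\ \tfrac45\,U\ \ge\ \tfrac45\,G_{\mathrm{Opt}}.$

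*Proof.* Only the middle inequality remains to be shown. Let

$$\alpha=\Pr[M_\ell<b],\qquad Z=\max(Y_\ell,b).$$

Then $U=\mathbb E[\max(Z,M_\ell)]$. The variable $Z$ is at least $b$, has mean $\mu_\ell$, and is independent of $M_\ell$.

Condition on $M_\ell$. If $M_\ell<b$, then $\max(Z,M_\ell)=Z$, which has mean $\mu_\ell$. If $M_\ell\ge b$, then $\max(Z,M_\ell)\le M_\ell+(Z-b)$, which has mean $M_\ell+(\mu_\ell-b)$. Since $W_\ell=\mathbb E[\max(\mu_\ell,M_\ell)]$, we get

$$U\le W_\ell+(1-\alpha)(\mu_\ell-b).\tag{1}$$

If all caps are negative, then $U=b\le\mu_\ell\le W_\ell$ and we are done. Otherwise $M_0\ge0$. Then $\max(b,M_0)$ exceeds $M_0$ by at most $b$, and exceeds it only when $M_\ell<b$. Since $W_0=\mathbb E[M_0]$, we get

$$U\le W_0+\alpha b.\tag{2}$$

Add $\alpha$ times (1) to $1-\alpha$ times (2). The terms in $b$ cancel, leaving

$$U\le\alpha W_\ell+(1-\alpha)W_0+\alpha(1-\alpha)\mu_\ell\le\tfrac54\max(W_0,W_\ell),$$

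because $\alpha(1-\alpha)\le\frac14$ and $0\le\mu_\ell\le W_\ell$. □

### 4.2 Proof of the Floor Bound

**Definition 4.3.** *The **credit** $V_\pi$ of a policy $\pi$ is $Y_i$ if $\pi$ transmits in a probed channel $i$, and $\mu_i$ if $\pi$ uses $i$ as a backup.*

**Lemma 4.4.** *Every policy satisfies $G_\pi\le\mathbb E[V_\pi]$. Equality holds if $\pi$ transmits in $i$ whenever it probes $i$ and finds $X_i>s_i$.*

*Proof.* Let $I_i$ indicate that $i$ is probed, $A_i$ that it is probed and selected, and $B_i$ that it is used as a backup. Run $\pi$ until it either decides to probe $i$ or selects a channel. This run determines $I_i$ and $B_i$ without reading $X_i$, so both are independent of $X_i$.

Since $X_i-Y_i=(X_i-s_i)^+$ has mean $c_i$, it follows that $\mathbb E[I_ic_i]=\mathbb E[I_i(X_i-Y_i)]$. Likewise $\mathbb E[B_iX_i]=\mathbb E[B_i\mu_i]$. Hence

$$G_\pi=\sum_i\mathbb E[A_iX_i+B_iX_i-I_ic_i]=\sum_i\mathbb E[A_iY_i+B_i\mu_i]-\sum_i\mathbb E[(I_i-A_i)(X_i-Y_i)].$$

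The first sum on the right is $\mathbb E[V_\pi]$. Each term of the second is nonnegative, and is zero under the stated condition. □

*Proof of Theorem 4.1.* Since $B_i$ is independent of $Y_i$, the definition of the floor gives $\mathbb E[B_i\mu_i]=\mathbb E[B_i\max(Y_i,b_i)]$. By Lemma 4.4,

$$G_\pi\le\mathbb E\Big[\sum_i(A_i+B_i)\max(Y_i,b_i)\Big]\le\mathbb E[\max(b,M_0)].$$

The last step holds because only one channel is selected and every $b_i$ is at most $b$. □

### 4.3 The Policy INDEX($j$): Algorithm and Intuition

A sender that can already obtain reward $v$ profits from one last probe of channel $i$ only if $s_i>v$. Weitzman's rule probes in order of caps for as long as this condition holds. The reserved channel supplies the initial value of $v$.

> **INDEX($j$)**
>
> **(Probing Process:)** Set $v=\mu_j$. If $j\ge1$, let $j$ be the initial candidate. Consider the channels $i\ne j$ in non-increasing order of $s_i$.
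>
> - If $s_i\le v$, end the probing process.
> - Otherwise probe $i$. If $X_i>v$, make $i$ the candidate and set $v=X_i$.
>
> **(Selection Process:)** Transmit in the candidate.

This policy belongs to $\mathcal P(j)$. For $j=0$ the first channel is always probed, so a candidate exists.

### 4.4 Proof of Theorem 4.2

*The value of $W_j$.* The credit of any policy in $\mathcal P(j)$ is at most $\max(\mu_j,M_j)$. By Lemma 4.4, it is enough to show that INDEX($j$) meets the equality condition and always earns this credit. There are two cases.

Suppose some probe finds $X_i>s_i$. Just before this probe we had $v<s_i$, so $i$ becomes the candidate. No later cap exceeds $s_i$, so probing ends and $i$ is selected, as the equality condition requires. The credit is $Y_i=s_i$. It exceeds the previous $v$, which was at least $\mu_j$ and at least $Y_k$ for each earlier channel $k$. For each later channel $k$ we have $Y_k\le s_k\le s_i$.

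Otherwise $Y_i=X_i$ for every probed channel, and the credit is the final value of $v$. This is at least $\mu_j$ and at least every probed $Y_i$. By the stopping rule, $Y_k\le s_k\le v$ for every unprobed $k\ne j$.

In both cases the credit is $\max(\mu_j,M_j)$.

*The computation time.* Each $s_i$ and $b_i$ solves a piecewise linear equation with $O(K)$ pieces and is found by one scan. A single sort of the caps then specifies every policy INDEX($j$).

To evaluate the gains, let $F_i(t)=\Pr[Y_i\le t]$, and let $F=\prod_iF_i$ be the distribution function of $M_0$. Merge the numbers $r_u$, $s_i$ and $\mu_i$ into one sorted list. Each $F_i$ has at most $K$ jumps, all in this list. Sweep downward from $R$, updating one factor of $F$ at each jump. This tabulates $F(t)$ and $\int_t^RF$ on the list in $O(nK)$ time, and so gives $W_0=\mathbb E[M_0]$. For $j\ge1$,

$$W_j=R-\int_{\mu_j}^R\frac{F(t)}{F_j(t)}\,dt.$$

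The denominator is at least $\Pr[X_j\le\mu_j]>0$, and it is constant on each of $O(K)$ intervals. The table therefore gives $W_j$ in $O(K)$ time. □

This completes the proof of the main theorem. Apart from the computation time, the argument applies equally to any independent nonnegative rewards with finite means. One takes $R=\infty$, and $s_i=\infty$ when $c_i=0$.

## 5 The Unsaturated Sender Problem

A sender that does not always have packets need only transmit at a prescribed rate. We now allow a policy to end in *silence*, with reward zero, and write $S_\pi$ for the probability that $\pi$ transmits.

**Problem 2 (Prescribed Rate).** *Given $\rho\in(0,1)$, maximize $G_\pi$ over randomized policies with $S_\pi=\rho$.*

### 5.1 Roadmap and Main Results

As in [9], we first replace the constraint by a charge $x\ge0$ per transmission. Let THRESH($x$) be INDEX(0) started with $v=x$ and with silence as the candidate.

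**Lemma 5.1.** *For every $x\ge0$, one of* THRESH($x$) *and* INDEX($\ell$) *attains at least 4/5 of $\max_\pi(G_\pi-xS_\pi)$.*

**Theorem 5.2.** *In $O(nK+n\log n)$ time one can compute a mixture of two policies that is feasible for Problem 2 and attains at least 4/5 of its optimum.*

For packet arrival rate $\lambda$ and $\rho=\lambda(1+\epsilon)$, Problem 2 is the program LPUNSAT($\epsilon$) of [9]. Under the queueing assumptions made there, running a $c$-approximate solution in every slot with a waiting packet is stable and attains a fraction $c/(1+\epsilon)$ of the best stable gain [9, Lemmas 7.1 and 7.2]. Theorem 5.2 supplies $c=4/5$ for this reduction. Our proofs do not use it.

### 5.2 Proof of Lemma 5.1

Give silence both reward $x$ and credit $x$. This adds $x(1-S_\pi)$ to both sides in Lemma 4.4. The proof of Theorem 4.1 then gives

$$G_\pi-xS_\pi\le\mathbb E[\max(x,b,M_0)]-x.$$

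The two cases in Section 4.4, with $x$ in place of $\mu_j$, show that THRESH($x$) meets the equality condition and has credit $\max(x,M_0)$. Its value of $G-xS$ is therefore $T=\mathbb E[\max(x,M_0)]-x\ge0$. The value for INDEX($\ell$) is $W_\ell-x$.

If $x\ge b$, then THRESH($x$) attains the upper bound. If $x<b$, the upper bound is $U-x$. In that case $\max(b,M_0)$ exceeds $\max(x,M_0)$ by at most $b-x$, and only when $M_\ell<b$. So (2) is replaced by

$$U-x\le T+\alpha(b-x).$$

Averaging this with (1) as before gives

$$U-x\le\alpha(W_\ell-x)+(1-\alpha)T+\alpha(1-\alpha)(\mu_\ell-x)\le\tfrac54\max(T,\,W_\ell-x),$$

since $0<\mu_\ell-x\le W_\ell-x$. □

### 5.3 Proof of Theorem 5.2

Plot the points $(S,G)$ of INDEX(0), INDEX($\ell$) and THRESH($x$) for all $x\ge0$. The first two are $(1,W_0)$ and $(1,W_\ell)$. The policy THRESH($x$) transmits exactly when its credit exceeds $x$, so its point is

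$$\big(\Pr[M_0>x],\ \mathbb E[M_0\mathbf 1_{\{M_0>x\}}]\big).$$

There are $O(n+K)$ distinct points, including $(0,0)$, and the table of Section 4.4 lists them in order of $S$. Their upper concave envelope $\phi$ on $[0,1]$ can thus be computed in $O(n+K)$ further time. A mixture of at most two of the policies transmits with probability $\rho$ and has gain $\phi(\rho)$.

The gain of THRESH($x$) is at most $\mathbb E[M_0^+]$. This equals $0\le W_\ell$ if all caps are negative, and equals $W_0$ otherwise. Hence $\phi$ attains its maximum at $1$, and it has a supporting line at $\rho$ with some slope $x\ge0$. This line lies on or above every plotted point. By Lemma 5.1, every randomized policy $\pi$ with $S_\pi=\rho$ satisfies

$$\phi(\rho)-x\rho\ge\tfrac45(G_\pi-x\rho).$$

Since $x\rho\ge0$, we conclude that $\phi(\rho)\ge\frac45G_\pi$. □

## 6 Conclusions

The 4/5 guarantee does not depend on the structure of optimal decision trees. It follows from one accounting identity and two inequalities about the channel with the highest floor. That channel is found by computing one number per channel, and the same choice works at every transmission rate.
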